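\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\VR}{\mathcal{VR}}

\title[Vietoris-Rips complexes of hypercube graphs at scale 3]
{A short proof of the homotopy type of Vietoris-Rips complexes of
hypercube graphs at scale 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E45, 55P10, 55N31, 55U10}
\keywords{Vietoris-Rips complexes, hypercube graphs, simplicial collapses,
homotopy types}

\begin{document}

\begin{abstract}
We give a short proof of Feng's theorem that, for $m\geq 5$, the Vietoris-Rips
complex of the hypercube graph $Q_m$ at scale $3$ satisfies
\[
\VR(Q_m;3)\simeq \Big(\bigvee_{2^{m-4}\binom m4}S^7\Big)\vee
\Big(\bigvee_{\sum_{i=4}^{m-1}2^{i-4}\binom i4}S^4\Big).
\]
We show that the complex collapses onto the union of the Vietoris-Rips complexes
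of its $4$-dimensional subcubes. Each of these subcubes contributes one
$7$-sphere, and the $4$-spheres are those of the $4$-skeleton of the solid cube
$[0,1]^m$.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(X,d)$ and a number $r\geq 0$, the nonempty finite subsets
of $X$ of diameter at most $r$ form the Vietoris-Rips complex $\VR(X;r)$. These
complexes go back to Vietoris \cite{Vie27}, and their homotopy types are of
current interest because they underlie persistent homology \cite{Car09}. Here
$X$ is the vertex set $Q_m$ of the hypercube graph. We regard it as the set of
subsets of $[m]=\{1,\ldots,m\}$, with the distance $d(A,B)=|A\Delta B|$.

Adamaszek and Adams \cite{AA22} showed that $\VR(Q_m;2)$ is homotopy equivalent
to a wedge of $3$-spheres and asked about larger scales. Shukla \cite{Shu23}
classified the maximal simplices of $\VR(Q_m;3)$ and proved that, for $m\geq 5$,
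its reduced homology is nonzero exactly in dimensions $4$ and $7$. Feng
\cite{Fen23} then found the homotopy type: for $m\geq 5$,
\[
\VR(Q_m;3)\simeq \Big(\bigvee_{2^{m-4}\binom m4}S^7\Big)\vee
\Big(\bigvee_{\sum_{i=4}^{m-1}2^{i-4}\binom i4}S^4\Big).
\]
Feng's proof inserts the vertices one at a time. It computes their links by
further inductions that use star clusters and Shukla's classification, shows
that the links include null-homotopically, and counts the spheres by means of
binomial identities. More recently, Galetto, Monta\~no and Wellner \cite{GMW26}
computed the homology in characteristic zero independently, together with the
action of the symmetry group of the cube. They use a spectral sequence and, at
scale $3$, computer calculations.

We reprove Feng's result (Theorem~\ref{main}) from one observation. If a simplex
lies in no $4$-dimensional subcube, then some vertex of $Q_m$ between the ends
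of a longest edge can be added or removed without affecting the longest edges.
All such simplices can therefore be collapsed away. What remains is a union of
$7$-spheres, one for each $4$-dimensional subcube, and the nerve theorem
compares this union with the $4$-skeleton of $[0,1]^m$. We need no
classification of maximal simplices, no computation of links or homology, and no
earlier result on $\VR(Q_m;r)$.

Several of the ideas have precedents. Separating the simplices that lie in a
proper subcube from the others is part of Shukla's argument, and the filtration
by the dimension of the smallest subcube containing a simplex is the main tool
of \cite{GMW26}. Adams and Virk \cite{AV24} detected the $7$-spheres in homology
by choosing a suitable maximal simplex in each $4$-dimensional subcube; we make
a similar choice. Saleh, Titz Mite and Witzel \cite{STW23} treated scale $2$ by
removing some simplices and retracting the rest to a skeleton of the cube.
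Cancelling a simplex by means of a point that is closer to all its vertices than
its diameter is the idea of Zaremsky's Link Criterion \cite{Zar22}; see also
Bauer and Roll \cite{BR21}. Our contribution is the construction of such a point
in Lemma~\ref{apex} and the resulting collapse in Proposition~\ref{collapse}.

\medskip

Section~\ref{prelim} collects standard facts about complexes and cubes.
Section~\ref{collapse_sec} constructs the collapse, and Section~\ref{main_sec}
identifies the remaining complex and deduces the theorem.
Section~\ref{other_sec} comments on other scales.

\section{Simplicial Complexes and Subcubes}\label{prelim}

\textbf{Wedge sums and nerves.} All complexes are finite, and we do not
distinguish a simplicial complex from its realization. The nerve of a family of
sets is the simplicial complex of its subfamilies with nonempty intersection. We
quote two standard results. The first follows at once from
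\cite[Proposition~0.18]{Hat02}, and the second is the nerve theorem
\cite[Theorem~10.6]{Bjo95}.

\begin{lemma}\label{attach}
If $Y$ is obtained from a connected CW complex $X$ by attaching $k$ cells of
dimension $n$ along null-homotopic maps $S^{n-1}\to X$, then
$Y\simeq X\vee\bigvee_k S^n$.
\end{lemma}

\begin{lemma}\label{nerve}
If a regular cell complex is covered by subcomplexes, and every nonempty
intersection of one or more of them is contractible, then it is homotopy
equivalent to the nerve of the cover.
\end{lemma}

\medskip

\textbf{Collapses.} If a simplex is a proper face of exactly one other simplex,
then deleting both is an elementary collapse, and it preserves the homotopy
type. We write $L'\searrow L$ if a sequence of elementary collapses leads from
$L'$ to $L$.

\begin{lemma}\label{toggle}
Let $L\subseteq L'$ be simplicial complexes, and let $\mathcal T$ be the set of
simplices of $L'$ that are not in $L$. If there is a vertex $v$ such that
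$\sigma\cup\{v\}$ and $\sigma\setminus\{v\}$ belong to $\mathcal T$ for every
$\sigma\in\mathcal T$, then $L'\searrow L$.
\end{lemma}

\begin{proof}
The set $\mathcal T$ splits into pairs $\sigma,\sigma\cup\{v\}$ with
$v\notin\sigma$. Take a pair with $|\sigma|$ largest. Any simplex of $L'$
containing $\sigma$ is in $\mathcal T$, so by maximality it is $\sigma$ or
$\sigma\cup\{v\}$. Collapse this pair and repeat.
\end{proof}

\medskip

\textbf{Subcubes.} For $A,B\in Q_m$, put
\[
[A,B]=\{C\in Q_m: A\cap B\subseteq C\subseteq A\cup B\}.
\]
We call this set a \emph{subcube} of dimension $k=d(A,B)$, or a
\emph{$k$-cube}. Every subcube containing $A$ and $B$ contains $[A,B]$. The
translations $C\mapsto C\Delta A$ are isometries and permute the $k$-cubes. Each
$k$-cube $F$ is the vertex set of a closed $k$-dimensional face $\overline F$ of
$[0,1]^m$, and there are $2^{m-k}\binom mk$ of them. Let $I^m_k$ be the union of
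these faces, that is, the $k$-skeleton of $[0,1]^m$.

\begin{lemma}\label{skeleton}
For $m\geq 4$, the skeleton $I^m_4$ is homotopy equivalent to a wedge of
$\sum_{i=4}^{m-1}2^{i-4}\binom i4$ copies of $S^4$.
\end{lemma}

\begin{proof}
The space $I^4_4$ is contractible. The subcomplex
$Y=(I^m_4\times\{0\})\cup(I^m_3\times[0,1])$ of $I^{m+1}_4$ deformation retracts
onto $I^m_4\times\{0\}$. The only cells missing from $Y$ are the
$2^{m-4}\binom m4$ cells $\overline F\times\{1\}$, where $F$ is a $4$-cube of
$Q_m$. The boundary of such a cell lies in the contractible subcomplex
$(\overline F\times\{0\})\cup(\partial\overline F\times[0,1])$ of $Y$. So
$I^{m+1}_4\simeq I^m_4\vee\bigvee_{2^{m-4}\binom m4}S^4$ by Lemma~\ref{attach},
and the result follows by induction.
\end{proof}

\section{Collapsing $\VR(Q_m;3)$ onto its $4$-dimensional subcubes}
\label{collapse_sec}

Fix $m\geq 4$, and put
\[
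K=\VR(Q_m;3),\qquad W=\bigcup_{F\text{ a $4$-cube}}\VR(F;3)\subseteq K.
\]
Call a simplex of $K$ \emph{wide} if it is not in $W$, that is, if no $4$-cube
contains it. The next lemma supplies the vertex that we will add and remove.

\begin{lemma}\label{apex}
Let $\sigma$ be a wide simplex of diameter $\delta$, let $A,B\in\sigma$ satisfy
$d(A,B)=\delta$, and put $\tau=\sigma\setminus[A,B]$. There is a vertex
$C\in[A,B]$ with the following property: if $\rho$ is any simplex of diameter
$\delta$ with $\rho\setminus[A,B]=\tau$, then $d(C,D)<\delta$ for all
$D\in\rho$.
\end{lemma}

\begin{proof}
After a translation, $A=\emptyset$. Then $|B|=\delta\leq 3$, and $[A,B]$
consists of the subsets of $B$. For $D\in\tau$ we have
\[
\delta+2|D\setminus B|=d(A,D)+d(D,B)\leq 2\delta ,
\]
so $D\setminus B$ consists of a single element $\ell(D)$. Put $D'=D\cap B$. Then
$D'$ is neither $\emptyset$ nor $B$, since otherwise $D$ would be at distance
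$\delta+1$ from $B$ or from $A$. The function $\ell$ takes at least two values
on $\tau$, since otherwise the members of $\sigma$ would all be subsets of one
$4$-element set and $\sigma$ would not be wide. For $D,E\in\tau$,
\begin{equation}\label{close}
\ell(D)\neq\ell(E)\quad\Longrightarrow\quad d(D',E')=d(D,E)-2\leq\delta-2 .
\end{equation}

We claim that some $E\in\tau$ satisfies $d(D',E')\leq\delta-2$ for all
$D\in\tau$. Try any $E_1\in\tau$. If it fails, there is $E_2\in\tau$ with
$d(E_1',E_2')>\delta-2$, and then $\ell(E_1)=\ell(E_2)$ by \eqref{close}. Let
$\tau_0$ be the nonempty set of $D\in\tau$ with $\ell(D)\neq\ell(E_1)$. For
$D\in\tau_0$, the set $D'$ is within $\delta-2$ of both $E_1'$ and $E_2'$, again
by \eqref{close}. This forces $\delta=3$ and makes $D'$ adjacent to both $E_1'$
and $E_2'$. The nonempty proper subsets of the $3$-element set $B$ induce a
hexagon in the hypercube graph, and two distinct vertices of a hexagon have at
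most one common neighbor in it. So $D'$ is the same for all $D\in\tau_0$. By
\eqref{close}, any $E\in\tau_0$ now satisfies the claim.

Put $C=E'$, and let $D\in\rho$. If $D\in\tau$, then
$d(C,D)=d(E',D')+1\leq\delta-1$. Otherwise $D\subseteq B$, and
$d(C,D)=d(E,D)-1\leq\delta-1$ because $E\in\tau\subseteq\rho$.
\end{proof}

\begin{prop}\label{collapse}
$K\searrow W$.
\end{prop}

\begin{proof}
Order the edges of $K$ linearly, with shorter edges before longer ones. The
\emph{type} of a wide simplex $\sigma$ is the pair $(\{A,B\},\tau)$, where
$\{A,B\}$ is the last edge of $\sigma$ and $\tau=\sigma\setminus[A,B]$. Note
that $d(A,B)$ is the diameter of $\sigma$. List the types that occur as
$t_1,\ldots,t_N$, sorted first by the edge and then by increasing $|\tau|$, with
ties broken arbitrarily. Let $L_j$ consist of $W$ and the wide simplices of
types $t_1,\ldots,t_j$. A wide face of $\sigma$ either has an earlier last edge,
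or has the same last edge and a subset of $\tau$ in place of $\tau$. So
$W=L_0\subseteq L_1\subseteq\cdots\subseteq L_N=K$ are simplicial complexes.

Fix $t_j=(\{A,B\},\tau)$. Apply Lemma~\ref{apex} to one wide simplex of this
type to obtain $C\in[A,B]$, and let $\rho$ be any wide simplex of this type.
Then $d(C,D)<d(A,B)$ for all $D\in\rho$. Hence $C\neq A,B$, and both
$\rho\cup\{C\}$ and $\rho\setminus\{C\}$ are simplices of $K$ with last edge
$\{A,B\}$. Both are wide, because a subcube containing $A$ and $B$ also contains
$C$. Both have type $t_j$, because $C\in[A,B]$. Lemma~\ref{toggle} gives
$L_j\searrow L_{j-1}$ for every $j$.
\end{proof}

\section{The homotopy type of $\VR(Q_m;3)$}\label{main_sec}

It remains to identify $W$. We puncture the complex of each $4$-cube, compare
the result with $I^m_4$, and then fill the punctures.

\begin{prop}\label{core}
$W\simeq I^m_4\vee\bigvee_{2^{m-4}\binom m4}S^7$.
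\end{prop}

\begin{proof}
In a $4$-cube $F$, the only pairs at distance greater than $3$ are the eight
antipodal pairs. So $\VR(F;3)$ is the boundary of a cross-polytope, a $7$-sphere
with $2^8$ maximal simplices of eight vertices each. Only eight of these, the
$3$-cubes in $F$, lie in a proper subcube of $F$. Let $\sigma_F$ be any of the
others; it lies in no $4$-cube except $F$. Deleting $\sigma_F$ from $\VR(F;3)$,
while keeping its proper faces, leaves a contractible complex $P_F$. Put
$W_0=\bigcup_F P_F$.

For distinct $4$-cubes $F_1,\ldots,F_k$ with $k\geq2$, the set
$G=F_1\cap\cdots\cap F_k$ is empty or a subcube of dimension at most $3$.
Accordingly, $P_{F_1}\cap\cdots\cap P_{F_k}$ is empty or the full simplex on
$G$, and $\overline{F_1}\cap\cdots\cap\overline{F_k}$ is empty or the face
$\overline G$. Thus the cover $\{P_F\}$ of $W_0$ and the cover $\{\overline F\}$
of $I^m_4$ both satisfy the hypothesis of Lemma~\ref{nerve}, and they have the
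same nerve. Hence $W_0\simeq I^m_4$.

Finally, $W$ is obtained from $W_0$ by attaching the $2^{m-4}\binom m4$ distinct
$7$-cells $\sigma_F$. The boundary of $\sigma_F$ lies in the contractible
subcomplex $P_F$, so Lemma~\ref{attach} applies.
\end{proof}

\begin{theorem}[Feng \cite{Fen23}]\label{main}
For $m\geq 5$,
\[
\VR(Q_m;3)\simeq \Big(\bigvee_{2^{m-4}\binom m4}S^7\Big)\vee
\Big(\bigvee_{\sum_{i=4}^{m-1}2^{i-4}\binom i4}S^4\Big).
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{collapse} and~\ref{core},
$\VR(Q_m;3)\simeq I^m_4\vee\bigvee_{2^{m-4}\binom m4}S^7$. Now apply
Lemma~\ref{skeleton}.
\end{proof}

\section{Other Scales}\label{other_sec}

For $m>r\geq2$, let $W_r$ be the union of the complexes $\VR(F;r)$ over all
$(r+1)$-cubes $F$ of $Q_m$. The proof of Proposition~\ref{core} gives, with only
the numbers changed,
\[
W_r\simeq I^m_{r+1}\vee\bigvee_{2^{m-r-1}\binom m{r+1}}S^{2^r-1}.
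\]
For $r=2$, the arguments of Section~\ref{collapse_sec} apply with $3$-cubes in
place of $4$-cubes and show that $\VR(Q_m;2)\searrow W_2$. So this complex is
homotopy equivalent to a wedge of $\sum_{i=3}^m2^{i-3}\binom i3$ copies of
$S^3$, which recovers the main result of \cite{AA22}.

For $r\geq4$, the first step of Lemma~\ref{apex} breaks down, since
$D\setminus B$ can have two elements. The collapse itself fails for $m=6$ and
$r=4$. There $W_4\simeq S^5\vee\bigvee_{12}S^{15}$, whereas a computation of
Feng, reported in \cite{AV24} (see also \cite{BEG26}), shows that $\VR(Q_6;4)$
has nonzero homology in dimension $7$.

\begin{ques}
For $r\geq4$, is there a number $p$, depending only on $r$, such that for all
$m\geq p$ the complex $\VR(Q_m;r)$ collapses onto the union of the complexes
$\VR(F;r)$ over its $p$-cubes $F$? If so, what is the least such $p$?
\end{ques}

\end{document}
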